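\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inn}{\textnormal{in}}
\newcommand{\out}{\textnormal{out}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\large\bf A short proof that a common connection prevents switching}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Castro and Lohse showed that a simple heteroclinic network has no switching along a connection shared by two cycles, provided the global map matches the plane of incoming directions with the plane of outgoing ones. We give a short proof that uses no cusps and treats all global maps alike. The passage past both equilibria is written as one linear equation, which is symmetric under time reversal. A comparison of lengths then shows that, in one of the two directions of time, one connection has at most one of the two possible continuations.
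\end{abstract}

\section{Introduction}

A heteroclinic network consists of finitely many saddle equilibria joined by trajectories that form several linked cycles. Nearby solutions linger at one equilibrium and then move quickly to the next, a behaviour familiar from population dynamics and game theory, see Hofbauer and Sigmund \cite{HS}. One speaks of switching when these solutions realize all the itineraries that the network offers. Switching along a connection is a weak form of this: it asks only that each way of reaching the connection can be combined with each way of leaving it.

Complex eigenvalues can produce switching of every length, as in Aguiar et al.\ \cite{ACL}. Real eigenvalues are much more restrictive. Kirk and Silber \cite{KS} found that, for two cycles in $\R^4$ with a common connection, trajectories can pass between the cycles in one direction only. Aguiar \cite{Aguiar} excluded switching along this connection in replicator systems containing such a subnetwork. Castro and Lohse \cite[Theorem 3.3]{CL} extended the result to simple networks in $\R^n$ whose global map along the common connection may mix the two relevant directions. Later, Castro and Garrido-da-Silva \cite{CG} ruled out infinite switching for quasi-simple networks whose global maps are rescaled permutations.

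The proofs in \cite{CL} and \cite{CG} rest on the geometry of cusps. In \cite{CL} one computes four local maps and the curves that separate their images and domains, proves a lemma on intersections of thin and thick cusps, and then argues separately according to whether two tangency axes coincide.

Here we prove the theorem of Castro and Lohse without any of these steps. The idea is that, after reversing time if necessary, the first node squeezes the trajectories of one incoming connection onto a line more tightly than the second node can undo. They therefore all leave where that line leaves. The theorem, the reduction to two coordinates and the relevant eigenvalue ratios are taken from \cite{CL}. Keeping passage times as variables is a classical device going back to Shilnikov \cite{Shilnikov}, and the dominance of the weakest contraction is standard, see Homburg and Sandstede \cite{HoSa}.

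Section \ref{prelim} fixes the setting, which is that of \cite{CL}. Section \ref{noswitch} contains the proof, followed by a discussion of the hypothesis on the global map. Section \ref{conclusion} has some closing comments.

\section{Preliminaries}\label{prelim}

Let $\dot x=f(x)$ be a smooth system on $\R^n$, $n\ge4$, equivariant under a finite subgroup of $O(n)$, and suppose it has a \emph{simple} heteroclinic network. We need only two properties of such networks: each connection $[\xi_j\to\xi_k]$ lies in a two-dimensional fixed-point space, and the eigenvalues of each $\mathrm df(\xi_j)$ are real and simple.

Near $\xi_j$ we use coordinates along the eigenvectors. The plane of a connection from or to $\xi_k$ is spanned by the radial direction and one further eigendirection, whose coordinate we call $x_k$. Its eigenvalue is written $-c_{jk}<0$ for an incoming connection and $e_{jk}>0$ for an outgoing one. These connections cross the boundary of a fixed small neighbourhood of $\xi_j$ in sections $H_j^{\inn,k}$ and $H_j^{\out,k}$, respectively, on which $x_k$ is a non-zero constant.

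We adopt the two conventions under which the theorem is proved in \cite{CL}. The flow near each node is the linearized flow, and the global map $\psi_{jk}:H_j^{\out,k}\to H_k^{\inn,j}$ is linear and invertible, the origins being placed on the connection.

A sequence of consecutive connections is \emph{shadowed} if every neighbourhood of the network contains a piece of trajectory that runs along these connections in turn. There is \emph{switching along} $[\xi_1\to\xi_2]$ if all paths $[\xi_i\to\xi_1\to\xi_2\to\xi_j]$ in the network are shadowed, see \cite{ACL,CL}.

\section{Switching along common connections}\label{noswitch}

Suppose the network contains the paths
\[
[\xi_\alpha\to\xi_1\to\xi_2\to\xi_\beta]\quad\text{and}\quad[\xi_a\to\xi_1\to\xi_2\to\xi_b],
\]
where $\xi_\alpha\ne\xi_a$ and $\xi_\beta\ne\xi_b$. Other coincidences among the nodes are allowed, and nothing is required of the remaining eigenvalues or connections. We state the hypothesis of \cite{CL} in the form in which it is used there; Subsection \ref{scope} compares this with its original wording.

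\paragraph{Assumption 1:} The global map $\psi_{12}$ takes the $x_\alpha x_a$-plane to the $x_\beta x_b$-plane. That is, there is an invertible $2\times2$ matrix $K$ such that a point with $(x_\alpha,x_a)=w$ is sent to a point with $(x_\beta,x_b)=Kw$.
\medbreak

Put $C=\diag(c_{1\alpha},c_{1a})$ and $E=\diag(e_{2\beta},e_{2b})$. Let a trajectory enter the neighbourhood of $\xi_1$ with $(x_\alpha,x_a)=u$ and stay there for a time $s$. Let it then follow the common connection, stay near $\xi_2$ for a time $t$, and leave with $(x_\beta,x_b)=v$. Computing its position in $H_2^{\inn,1}$ from both ends gives
\begin{equation}\label{passage}
e^{-tE}v=K\,e^{-sC}u .
\end{equation}

For $i\in\{\alpha,a\}$ and $j\in\{\beta,b\}$, call the pair $(i,j)$ \emph{admissible} if \eqref{passage} has a sequence of solutions in which $s,t\to\infty$, $u$ tends to a non-zero point of the $x_i$-axis, and $v$ tends to a non-zero point of the $x_j$-axis. If $[\xi_i\to\xi_1\to\xi_2\to\xi_j]$ is shadowed, then $(i,j)$ is admissible. Indeed, as the neighbourhood of the network shrinks, the entry and exit points converge to the points where the connections meet $H_1^{\inn,i}$ and $H_2^{\out,j}$. This gives the limits of $u$ and $v$. It also gives $s,t\to\infty$, since these two points lie in $W^s(\xi_1)$ and $W^u(\xi_2)$, respectively.

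\begin{theorem}[Castro and Lohse \cite{CL}]\label{main}
If a simple heteroclinic network in $\R^n$, $n\ge4$, contains the two paths above and satisfies Assumption 1, then there is no switching along $[\xi_1\to\xi_2]$.
\end{theorem}

\begin{proof}
We show that the four pairs are not all admissible. Relabel the axes and rescale $s$ and $t$ so that $C=\diag(1,p)$ and $E=\diag(1,q)$ with $p,q>1$. Exchanging $(u,s,C,K)$ with $(v,t,E,K^{-1})$, that is, reversing time, preserves \eqref{passage} and only transposes the admissible pairs. So we may assume $p\ge q$.

Take a sequence of solutions for an admissible pair $(\alpha,j)$, and write $u=(u_\alpha,u_a)$. Comparing lengths in \eqref{passage} gives
\[
e^{-s}|u_\alpha|\le\|K^{-1}\|\,e^{-t}|v| .
\]
Hence $e^{t-s}$ is bounded, and so is $e^{qt-ps}\le e^{q(t-s)}$. If $k_\alpha,k_a$ are the columns of $K$, then \eqref{passage} reads
\[
v=u_\alpha e^{-s}\,e^{tE}k_\alpha+u_a e^{-ps}\,e^{tE}k_a .
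\]
The last term has length at most $|u_a|\,e^{qt-ps}|k_a|$, which tends to zero with $u_a$. Thus $\lim v$ lies on the line
\[
\ell=\lim_{t\to\infty}\R\,e^{tE}k_\alpha ,
\]
where the limit exists because $E$ is real and diagonal. So $\ell$ is the $x_j$-axis. But $\ell$ depends only on $E$ and $K$, so $(\alpha,\beta)$ and $(\alpha,b)$ are not both admissible.
\end{proof}

The proof also names a missing path, and so recovers those listed in \cite{CL} after the theorem. Label the nodes so that $p=c_{1a}/c_{1\alpha}>1$ and $q=e_{2b}/e_{2\beta}>1$, and let $\kappa$ be the $x_b$-component of $k_\alpha$.

\begin{corollary}
The following paths are not shadowed:
\begin{itemize}
\item $[\xi_\alpha\to\xi_1\to\xi_2\to\xi_\beta]$, if $\kappa\ne0$;
\item $[\xi_\alpha\to\xi_1\to\xi_2\to\xi_b]$, if $\kappa=0$ and $p\ge q$;
\item $[\xi_a\to\xi_1\to\xi_2\to\xi_\beta]$, if $\kappa=0$ and $p\le q$.
\end{itemize}
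\end{corollary}

\begin{proof}
For $p\ge q$, the line $\ell$ is the $x_b$-axis if $\kappa\ne0$ and the $x_\beta$-axis if $\kappa=0$. For $p\le q$, reverse time, which replaces $\kappa$ by $-\kappa/\det K$.
\end{proof}

\begin{remark}
For $\Z_2^n$-equivariant systems with hyperbolic nodes, such as those of Ashwin and Postlethwaite \cite{AP}, the proof applies to the nonlinear flow itself. Here Assumption 1 says that $x_\alpha,x_a$ and $x_\beta,x_b$ are the same two coordinates of $\R^n$. Each of them obeys $\dot x_m=x_mg_m(x)$, where $g_m$ is smooth and $g_m(\xi_1)$, $g_m(\xi_2)$ are the corresponding eigenvalues.

During a passage of length $T$ near a hyperbolic node $\xi$, the distance to $\xi$ at time $\tau$ is at most $M(e^{-\gamma\tau}+e^{-\gamma(T-\tau)})$, with $M,\gamma>0$ independent of the trajectory. So $\int_0^Tg_m\,\mathrm d\tau=g_m(\xi)T+O(1)$. The transit between the nodes takes bounded time. Therefore \eqref{passage} holds exactly, with a matrix $K$ that depends on the trajectory but is diagonal up to a fixed permutation, with $K$ and $K^{-1}$ uniformly bounded. The estimates are unchanged, and $\R\,e^{tE}k_\alpha$ is a fixed coordinate axis.
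\end{remark}

\subsection{The scope of Assumption 1}\label{scope}

Nothing in this subsection is needed for the proof above. Its purpose is to show that our form of Assumption 1 loses none of the intended generality.

Write $H_1^{\out,2}=V\oplus W$ and $H_2^{\inn,1}=V'\oplus W'$, where $V,V'$ are the two planes in Assumption 1 and $W,W'$ are spanned by the other eigendirections. The assumption is worded in \cite{CL} as $\psi_{12}(V)\subset V'$. The proof there goes on to discard the other coordinates, which uses $\psi_{12}(W)\subset W'$ as well. The two inclusions together give our Assumption 1.

The second inclusion is normally a consequence of the first. Let $\Sigma$ be the group of symmetries that fix the plane of the common connection pointwise. It commutes with $\psi_{12}$. Since the eigenvalues are real and simple, it acts on each eigendirection at $\xi_1$ and $\xi_2$ through a character $\Sigma\to\{\pm1\}$.

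\begin{lemma}
Let $\psi_{12}(V)=V'$. If no character of $\Sigma$ occurs in both $V$ and $W$, then $\psi_{12}(W)=W'$. Otherwise there are $\Sigma$-equivariant linear maps arbitrarily close to $\psi_{12}$ that do not send $V$ into $V'$.
\end{lemma}

\begin{proof}
In the first case $V$ is a sum of isotypic components, and hence so is $V'$. Such a sum has a unique invariant complement, so $\psi_{12}(W)=W'$. In the second case take eigenvectors $y\in V$ and $z\in W$ with the same character. Precompose $\psi_{12}$ with the shear that sends $y$ to $y+\varepsilon z$ and fixes the other eigenvectors.
\end{proof}

So the two forms of the assumption agree whenever the inclusion $\psi_{12}(V)\subset V'$ is robust. This includes all the situations for which it is verified in \cite[Subsection 3.2]{CL}: networks in $\R^4$, cycles of type $Z$ in the sense of Podvigina \cite{Podvigina}, and networks for which $V$ is an isotypic component.

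If the first inclusion holds only by accident, the theorem can fail without the second. Realize the Kirk and Silber network, with $\alpha=\beta=3$ and $a=b=4$, by the vector field of \cite{AP} in $\R^5$, and add the term $x_1x_2x_5$ to $\dot x_3$. The network and its eigenvalues do not change. The network also stays simple, with respect to the group of sign changes that preserve $x_1x_2x_3x_5$. After rescaling the coordinates, the linear global map acts by
\[
(x_3,x_4,x_5)\mapsto(x_3+x_5,\,x_4,\,x_5),
\]
so it preserves the $x_3x_4$-plane. Choose the eigenvalues in these three directions to be small positive multiples of $(-3,-5,-1)$ at $\xi_1$ and of $(1,2,-1)$ at $\xi_2$. For small $\delta>0$ there are trajectories with the following values of $(x_3,x_4,x_5)$:
\[
\begin{array}{c|cccc}
(i,j)&H_1^{\inn,i}&H_1^{\out,2}&H_2^{\inn,1}&H_2^{\out,j}\\ \hline
(3,3)&(1,0,0)&(\delta^3,0,0)&(\delta^3,0,0)&(1,0,0)\\
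(3,4)&(1,\delta,-\delta^2)&(\delta^3,\delta^6,-\delta^3)&(0,\delta^6,-\delta^3)&(0,1,-\delta^6)\\
(4,3)&(0,1,\delta)&(0,\delta^5,\delta^2)&(\delta^2,\delta^5,\delta^2)&(1,\delta,\delta^4)\\
(4,4)&(0,1,0)&(0,\delta^5,0)&(0,\delta^5,0)&(0,1,0)
\end{array}
\]
Give each entry point the radial coordinate of the incoming connection. As $\delta\to0$ both passage times tend to infinity, and the entry and exit points converge to the connections. So all four paths are shadowed.

\section{Concluding remarks}\label{conclusion}

The absence of switching along a common connection comes down to two facts. In one direction of time, the second node cannot amplify what the first has suppressed. And a line transported by a linear flow with real eigenvalues settles in a single direction. The second fact is where rotation is excluded: for a non-real pair of eigenvalues, the line $\R\,e^{tE}k_\alpha$ would turn for ever. Neither fact depends on how the global map places the axes, which is why cycles of different types, and the borderline case $p=q$, need no separate treatment.

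\end{document}
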